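\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ndoc}{\mathit{ndoc}}
\newcommand{\nocc}{\mathit{nocc}}
\newcommand{\nrun}{\mathit{nrun}}
\newcommand{\ex}{\mathsf{exp}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\decide}{\mathsf{decide}}

\title{Document Listing and Counting in Grammar-Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study document retrieval on a collection of $D$ strings of total length $N$.
For \emph{any} collection generated by a grammar of size $r$, we give an index
of $O(r)$ words that lists the $\ndoc$ documents containing a pattern of length
$m$ in time $m\cdot(\ndoc+\lg N)^{O(\lg\lg N)}$. For every constant
$0<\epsilon\le 1/2$, the time is also
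$O(m(N^\epsilon+\ndoc^{O(\lg(1/\epsilon))}))$. To our knowledge, this is the
first output-sensitive document listing index whose size is bounded by a
general measure of repetitiveness. It rests on a lemma showing that any gate of
a shallow circuit of OR gates can be evaluated locally from the values of a very
small fraction of the gates. We then consider collections created by $s$ edits,
each of which inserts a symbol, or deletes, copies or moves a block of any
length. Within $\tilde O(s+D)$ words, we count the documents containing the
pattern in optimal time $O(m)$, list them in time $O(m)+\tilde O(\ndoc+1)$, and
find the $k$ most important ones in time $O(m)+\tilde O(k)$. The queries can be
restricted to a range of documents. We know of no earlier worst-case result of
this kind for document counting, even for single-character edits. Both results
answer questions raised by Navarro in 2017.
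\end{abstract}

\section{Introduction}

Let $\mathcal D=T_1,\ldots,T_D$ be a collection of nonempty strings, called
documents, of total length $N$. For a pattern $P[1,m]$, let
$\ell(P)\subseteq[1,D]$ be the set of documents that contain it, and let
$\ndoc=|\ell(P)|$. \emph{Document listing} asks for $\ell(P)$, and
\emph{document counting} asks for $\ndoc$. With $O(N)$ words, both are solved
in optimal time \cite{Hui92,Mut02}. In particular, the time does not depend on
the number $\nocc$ of occurrences of $P$, which can be far larger than $\ndoc$.

On a repetitive collection, such as a set of genomes or the history of a
software project, one wants an index whose size follows that of the compressed
data. For locating and counting occurrences this has been achieved
\cite{CN11,CEKNP21,KK23}. Document retrieval has resisted. A compressed index
obtains the occurrences of $P$ as a disjoint union of many groups, but the sets
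of documents of those groups overlap in arbitrary ways.

\subsection{Modeling repetitiveness}

The most general assumption we consider is that $\mathcal D$ is generated by a
grammar of size $r$. Up to polylogarithmic factors and an additive term $D$, the
smallest such $r$ coincides with the size $z$ of the Lempel--Ziv parse and with
the other usual measures of repetitiveness \cite{NavSurvey}.

A narrower model describes how the documents came to be. In the \emph{block edit
model}, a working string starts empty and undergoes $s$ edits. An edit inserts
one symbol, deletes a substring, moves a substring, or inserts a copy of a
substring. The documents $T_1,\ldots,T_D$ are snapshots of the working string in
chronological order, and its length is always $N^{O(1)}$. This covers, for
example, archives in which each version is described by literal symbols and
blocks taken from the previous version.

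Navarro \cite{Nav19} used a still narrower model, with $D$ copies of a string of
length $n$ and $s'$ single-character edits, each applied to a range of copies.
Each such edit can be made at the start of its range and undone at the end, so
this is a case of the block edit model with $s=O(n+s')$. Over an alphabet of
size $\sigma$, his index takes $O((n\lg\sigma+s'\lg^2N)\lg D)$ bits and lists
documents in time $O(m\lg^{1+\epsilon}N\cdot\ndoc)$. He asked whether space and
time can be bounded in terms of a general measure such as $r$, and in particular
whether block edits can be handled. He also asked for document counting, for the
$k$ most important documents, and for the occurrences in a range of documents.

\subsection{Our contributions}

Our first index works on every collection. It
\begin{enumerate}
\item uses $O(r)$ words, asymptotically the same as the grammar alone, and
\item lists documents in time $m\cdot t^{O(\lg(2+\lg N/\lg t))}$, where
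$t=\ndoc+\lg N$.
\end{enumerate}
See Theorem~\ref{thm:list}. The exponent is always $O(\lg\lg N)$, and the time
is $m\cdot N^{o(1)}$ whenever $\ndoc=N^{o(1)}$. The methods previously available
in this space enumerate the occurrences or traverse the grammar, and either can
take time polynomial in $N$ to report one document. With polylogarithmically
more space, the dependence on $m$ becomes additive (Theorem~\ref{thm:list2}).

We reduce listing to finding the sinks reachable from a node of a shallow acyclic
graph, and reduce that to a number of yes/no tests. The key step is
Lemma~\ref{lem:hints}: the outcome of a test at every node can be recovered from
its outcomes at very few nodes. They are so few that all the tests together fit
in less space than the grammar.

Our second index is for the block edit model. It takes $\tilde O(s+D)$ words,
where $\tilde O$ hides powers of $\lg N$. It counts documents in time $O(m)$, and
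answers the other queries in Navarro's list within polylogarithmic factors of
optimal time (Theorems~\ref{thm:count} and~\ref{thm:edits}). Here the key step
is to write $\ndoc$ as a sum of signed weights over a single range of a small set
of points. Duplicate documents then cancel without being looked at.

We do not obtain time $\tilde O(m+\ndoc)$ for arbitrary grammars, nor a bound
with a fixed exponent on $\ndoc$. Section~\ref{sec:limits} explains what such
bounds would imply. We have not tried to minimize logarithmic factors, and in
Navarro's own model his index is smaller than our second one.

\section{Related work}

Claude and Munro \cite{CM13} attach to each nonterminal the list of documents
where it is used, and merge the lists of the nonterminals found by a pattern
search. The lists may have total length $\Theta(rD)$, and a query may merge
$\Theta(r)$ of them. Navarro \cite{Nav19} bounds the merging by augmenting the
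wavelet tree of the index, and bounds the space in his model. We start from the
same lists and the same wavelet tree.

Gagie et al.\ \cite{GHKKNPS17} give indexes for listing, counting and top-$k$
retrieval that are effective in practice. Their analyses of space in terms of
edits assume random documents or random mutations. Cobas and Navarro \cite{CN19}
list documents in time $O(m+\ndoc\lg N)$ by storing an answer for each
nonterminal of a grammar of the document array. No bound of the form
$\tilde O(r)$ is known for those answers.

On the negative side, Belazzougui et al.\ \cite{BCPT15} reduce path counting in
acyclic graphs to rank queries on grammars. De and Kempa \cite{DK26} consider
deciding whether a symbol occurs in a given substring of a grammar-compressed
text. They show that polylogarithmic query time after near-linear preprocessing
would give near-quadratic Boolean matrix multiplication.

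We use several ideas from other areas. Settling reachability or distance queries
from a few selected nodes is a known heuristic \cite{GH05,HST21}, and simulating a
process in rounds around one node follows Parnas and Ron \cite{PR07}. Our tests
combine the Chinese remainder sieve \cite{EGH07} with bit tests \cite{CM05}. The
way we cut the pattern adapts minimizers \cite{RHHMY04} and synchronizing sets
\cite{KK19}. Pairs of heavy paths were used by Gagie, Gawrychowski and Nekrich
\cite{GGN13} to turn queries on two trees into dominance queries. Subtracting
consecutive pairs in order to count documents goes back to Hui \cite{Hui92}. Our
bound on the number of such pairs uses the decomposition with which Overmars and
van Leeuwen \cite{OvL81} maintain the maxima of a planar point set.

\section{Basic Concepts}

We work on a RAM with words of $\Theta(\lg N)$ bits, and a symbol fits in a word.
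All queries are deterministic and their times hold in the worst case. All the
structures can be built in expected time polynomial in $N$. Static dictionaries
take linear space and constant query time \cite{FKS84}.

\subsection{Grammar compression}\label{sec:grammar}

A grammar for $\mathcal D$ has one rule $A\to BC$ or $A\to a$ for each
nonterminal $A$, which generates a single string $\ex(A)$. It has start symbols
$S_1,\ldots,S_D$ with $\ex(S_d)=T_d$. Its size $r$ is the number of rules plus
$D$. Let $\ell(A)$ be the set of documents whose parse tree contains $A$. We
discard the nonterminals with $\ell(A)=\emptyset$, so $r=O(N)$.

The grammar is \emph{balanced} if all the parse trees have height $O(\lg N)$. Any
grammar can be replaced by a balanced one of size $O(r)$ that still has a
nonterminal for every string generated by an original nonterminal
\cite{Gan21}. We therefore assume balance throughout. After storing the lengths
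$|\ex(A)|$, any $m$ consecutive symbols of $\ex(A)$ can be extracted in time
$O(m+\lg N)$. If $T_1\cdots T_D$ has $z$ Lempel--Ziv phrases, there is a grammar
with $r=O((z+D)\lg N)$ \cite{Ryt03}.

We say that $P$ \emph{crosses} the rule $A\to BC$ if it has an occurrence in
$\ex(A)$ that starts in $\ex(B)$ and ends in $\ex(C)$. By considering the lowest
parse tree node above each occurrence, we get, for $m\ge2$,
\begin{equation}\label{eq:cross}
\ell(P)=\bigcup\,\{\ell(A) : P\text{ crosses the rule of }A\}.
\end{equation}
The same argument shows that $\mathcal D$ has at most $rj$ distinct substrings of
length $j$.

\subsection{Grammar-based indexing}\label{sec:grid}

A \emph{grid} is a set of \emph{points} $(X,Y,A)$ such that $XY$ is a substring
of $\ex(A)$. A point takes $O(1)$ words, since $X$ and $Y$ are given by positions
in $\ex(A)$. A \emph{cut} $P=P_1P_2$ \emph{selects} the points for which $P_1$ is
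a suffix of $X$ and $P_2$ is a prefix of $Y$. If we rank the points by the
reversed string $X^{rev}$ on one axis and by $Y$ on the other, breaking ties
arbitrarily, the selected points are those in a rectangle. Let $\ell(P_1,P_2)$ be
the union of $\ell(A)$ over the selected points. For every grid and every cut,
$\ell(P_1,P_2)\subseteq\ell(P)$.

The \emph{standard grid} \cite{CN11} has a point $(\ex(B),\ex(C),A)$ for each rule
$A\to BC$. We add a point $(\varepsilon,a,A)$ for each rule $A\to a$. By
\eqref{eq:cross}, if $m\ge2$ then $\ell(P)$ is the union of $\ell(P_1,P_2)$ over
the $m-1$ cuts into nonempty parts. On a balanced grammar, a structure of $O(r)$
words finds the rectangles of all those cuts in time $O(m\lg N)$
\cite[Sec.~3.5]{Nav19}. If $m=1$, then $\ell(P)=\ell(\varepsilon,P)$, and the
rectangle is found by binary search on the first symbols of the strings $Y$.

\subsection{Wavelet trees and dominance queries}\label{sec:wt}

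Take $p$ points whose coordinates on each axis are a permutation of $[0,p-1]$. For
$0\le j\le\lceil\lg p\rceil$, \emph{level} $j$ is the sequence of the points sorted
by the $j$ highest bits of $y$, with ties broken by $x$. A wavelet tree
\cite{Cha88,GGV03} represents the levels in $O(p)$ words. Given the position of a
point in one level, it finds its positions in the adjacent levels in constant
time. In time $O(\lg p)$ it splits the points of any rectangle into $O(\lg p)$
intervals of the levels.

A point $(x',y')$ \emph{dominates} $(x,y)$ if $x'\ge x$ and $y'\ge y$. Given $p$
points with weights of $O(1)$ words, a structure of $O(p)$ words returns the sum,
or the maximum, of the weights of the points that dominate a query point in time
$O(\lg^3p)$ \cite{Cha88}.

\section{Our Document Listing Index}

We store none of the lists $\ell(A)$. We keep a graph that defines them, and a
small table that tells a query which parts of the graph it can ignore.

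\subsection{Structure}\label{sec:graph}

Suppose we have one or more grids, with $p\le N^{O(1)}$ points in total. We build
an acyclic graph $G$ whose sinks are the documents $1,\ldots,D$. We write $F(v)$
for the set of sinks reachable from node $v$.

\paragraph{The grammar}
There is a node for each nonterminal, an edge from $B$ to $A$ for each occurrence
of $B$ in the rule of $A$, and an edge from $S_d$ to $d$ for each $d$. Thus
$F(A)=\ell(A)$.

We must reduce the out-degrees. Let $c(B)\le 2N$ be the number of nodes labeled
$B$ in the $D$ parse trees, and let $c(d)=1$. Then $c(B)$ is the sum of $c(A)$ over
the edges $(B,A)$. By Kraft's inequality, we can replace the edges leaving $B$ by
a binary tree of proportional size, in which $(B,A)$ becomes a path of length at
most $2+\lg(c(B)/c(A))$. Any path visits $O(\lg N)$ nonterminals and the
logarithms along it telescope, so its length is $O(\lg N)$.

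\paragraph{The grids}
There is a node for each position of each level of the wavelet tree of a grid. It
has an edge to the position of the same point in the next level. The last-level
positions of the points with nonterminal $A$ are joined to $A$ through a balanced
binary tree directed towards $A$. Finally, over each level we place a balanced
binary tree, directed from its root towards the positions.

An interval of a level is covered exactly by $O(\lg p)$ nodes of the last tree.
Hence, given the rectangle of a cut, we find in time $O(\lg^2N)$ a set of
$O(\lg^2N)$ \emph{entry nodes} $v$ whose sets $F(v)$ have union $\ell(P_1,P_2)$.

\medskip
The graph has $O(r+p\lg p)$ nodes, its in-degrees and out-degrees are at most $3$,
and its paths have length $O(\lg N)$. The positions and the trees over the levels
need not be stored, because their neighbors are found with the wavelet tree and by
arithmetic. Thus $G$ takes $O(r+p)$ words, and the in-neighbors and out-neighbors
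of any node are found in constant time.

\subsection{Evaluating a test from few hints}

Fix a set $Q$ of documents, and label node $v$ with $1$ if $F(v)$ meets $Q$ and
with $0$ otherwise. The label of a non-sink is the OR of the labels of its
out-neighbors. Storing all the labels takes too much space, and computing one from
the sinks may require traversing most of the graph. The next lemma avoids both
costs.

\begin{lemma}\label{lem:hints}
Let $G$ be an acyclic graph with $n$ nodes, in-degrees and out-degrees at most
$3$, and no path of more than $h$ edges. Let $f$ be a $0/1$ labeling in which the
label of each non-sink is the maximum label of its out-neighbors. Suppose the
neighbors of a node, and the label of a sink, are obtained in constant time. Let
$k\ge2$ and $q\ge1$ be integers with $2^q\lfloor\lg k\rfloor\ge h$. Then there is
a set of at most $2qn/k$ triples $(i,v,f(v))$, with $0\le i<q$, such that any label
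can be computed in time $k^{O(q)}$ given constant-time lookup of the triples by
$(i,v)$.
\end{lemma}

\begin{proof}
We remove nodes in $q$ rounds. Each round doubles the radius within which the
remaining graph has small neighborhoods.

Let $R_i=2^i\lfloor\lg k\rfloor$ and $K=4k^5$. We define sets
$V_0\supseteq V_1\supseteq\cdots\supseteq V_q$, where $V_0$ contains all the nodes.
For $v\in V_i$, let $\Out_i(v)$ be the set of nodes reached from $v$ by a path of
at most $R_i$ edges with all its nodes in $V_i$. Let $\In_i(v)$ be the set of nodes
that reach $v$ by such a path. Both sets contain $v$. We maintain the invariant
\begin{equation}\label{eq:inv}
|\Out_i(v)|\le K\quad\text{and}\quad|\In_i(v)|\le K\qquad\text{for all }v\in V_i.
\end{equation}
It holds for $i=0$, because those sets have at most $4^{R_0}\le k^2$ nodes.

\emph{Round $i$.}
Say that $v\in V_i$ \emph{covers} the nodes of $\Out_i(v)$ if $f(v)=0$, and the
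nodes of $\In_i(v)$ if $f(v)=1$. Labels never increase along a path, so every node
covered by $v$ has label $f(v)$. We choose some nodes $v\in V_i$ as \emph{hints},
store their triples $(i,v,f(v))$, and let $V_{i+1}$ consist of the nodes of $V_i$
that no hint of this round covers. The hints are chosen in two steps.

First, as long as some node of $V_i$ covers at least $k$ nodes not covered by the
hints chosen so far in this round, we make it a hint. This gives at most $n/k$
hints. Let $W\subseteq V_i$ be the set of nodes still uncovered. Now every node of
$V_i$ covers fewer than $k$ nodes of $W$.

For $a,w\in W$, write $a\Rightarrow w$ if either
\begin{itemize}
\item $f(a)=0$ and there is a path inside $W$ from $a$ to $w$ with at most $2R_i$
edges, or
\item $f(a)=1$ and there is such a path from $w$ to $a$.
\end{itemize}
In both cases the path splits at some $b\in W$ into two parts of at most $R_i$
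edges, so that $a$ covers $b$ and $b$ covers $w$. Therefore each $a$ has fewer than
$k^2$ nodes $w$ with $a\Rightarrow w$.

Second, we make a hint of every $w\in W$ such that $a\Rightarrow w$ for at least
$k^3$ nodes $a$. There are fewer than $nk^2$ pairs $a\Rightarrow w$, so this gives
at most $n/k$ further hints.

\emph{The invariant is preserved.}
Let $v\in V_{i+1}$, and note that $V_{i+1}\subseteq W$. If $f(v)=0$, then
$v\Rightarrow w$ for every $w\in\Out_{i+1}(v)$, so $|\Out_{i+1}(v)|<k^2$.

Now let $f(v)=1$. Every $a\in\Out_{i+1}(v)$ with label $1$ satisfies
$a\Rightarrow v$. Since hints cover themselves, $v$ is not a hint, and so there are
fewer than $k^3$ such nodes $a$. Consider next a node $w\in\Out_{i+1}(v)$ with label
$0$, and let $b$ be the first node with label $0$ on a path witnessing this. Then
$w\in\Out_{i+1}(b)$, and $b$ is an out-neighbor of one of the nodes $a$ just
counted. There are fewer than $3k^3$ choices for $b$, and by the previous case each
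gives fewer than $k^2$ nodes $w$. Hence $|\Out_{i+1}(v)|<k^3+3k^5\le K$.

We have used only that labels do not increase along paths. This property, the
covering relation and the relation $\Rightarrow$ are unchanged if we reverse the
edges and complement the labels. The bound on $|\In_{i+1}(v)|$ follows by that
symmetry.

\emph{Queries.}
The sets $V_i$ are not stored. Procedure $\decide_i(v)$ returns ``open'' if
$v\in V_i$, and returns $f(v)$ otherwise. Procedure $\decide_0$ always returns
``open''. Procedure $\decide_{i+1}(v)$ first calls $\decide_i(v)$, and returns the
result if it is a label. Otherwise it computes $\In_i(v)$ and $\Out_i(v)$ by two
breadth-first searches, calling $\decide_i$ to find out which neighbors belong to
$V_i$. It returns $0$ if $\In_i(v)$ contains a hint of round $i$ with label $0$, and
$1$ if $\Out_i(v)$ contains one with label $1$. These are exactly the ways in which
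$v$ can be covered, so in any other case it returns ``open''.

By \eqref{eq:inv}, this takes at most $6K+1$ calls to $\decide_i$ and $K^{O(1)}$
further time. Thus $\decide_q$ runs in time $k^{O(q)}$.

To compute $f(v)$ we call $\decide_q(v)$. If $v$ is open, we compute $\Out_q(v)$
with at most $3K$ more calls. Since $R_q\ge h$, this set contains everything
reachable from $v$ inside $V_q$. We answer $1$ if it contains a sink with label $1$,
or a node with an out-neighbor outside $V_q$ whose label is $1$. Either event
implies $f(v)=1$. Conversely, if $f(v)=1$, a path of nodes labeled $1$ leads from
$v$ to a sink. This path stays in $V_q$ or leaves it, so one of the events occurs.
\end{proof}

\subsection{Document listing}

A set of at most $t$ documents can be recovered from a number of tests polynomial
in $t$ and $\lg D$. If we take $k$ larger than the number of tests, their hints
together are still much fewer than the nodes.

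\begin{lemma}\label{lem:report}
Let $G$ be as in Lemma~\ref{lem:hints}, with $n\le N^{O(1)}$, $h=O(\lg N)$, and
sinks $1,\ldots,D$, where $D\le N$. For any integer $\tau$ with
$\lg N\le\tau\le N^{O(1)}$, a table of $O(1+n\lg\lg N/\tau)$ words lets us report
$F(v)$, for any node $v$, in time $t^{O(\lg(2+\lg N/\lg t))}$, where
$t=\max(|F(v)|,\tau)$.
\end{lemma}

\begin{proof}
We prepare a stage for each $t=\tau,2\tau,4\tau,\ldots$, up to the first value
that is at least $D$. Let $b=\lfloor\lg D\rfloor+1$, and let $\Pi_t$ be the set of
the first $tb$ primes. A nonzero difference of two document numbers has fewer than
$b$ prime divisors. This gives the following \emph{isolation property}: if
$Z\subseteq[1,D]$, $|Z|\le t$ and $d\in[1,D]\setminus Z$, then for some
$\pi\in\Pi_t$ the residue class of $d$ modulo $\pi$ contains no element of $Z$.

For each $\pi\in\Pi_t$, each residue class modulo $\pi$, each of the $b$ bit
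positions and each bit value, we have a \emph{test} $Q$. It consists of the
documents of the class that have that value at that position. Since $b\le t+1$, the
number $M$ of tests is $t^{O(1)}$.

For each test we apply Lemma~\ref{lem:hints} to the labeling that tells whether
$F(v)$ meets $Q$. We use $k=Mt$ and the least admissible $q$, which is
$O(\lg(2+\lg N/\lg t))=O(\lg\lg N)$. The stage has at most $M\cdot2qn/k=2qn/t$
hints. Over all the stages this sums to $O(n\lg\lg N/\tau)$. We store all the hints
in one dictionary, whose keys (stage, test, round, node) have $O(\lg N)$ bits. The
primes are generated at query time.

At stage $t$, a query evaluates all the tests at $v$, in time $Mk^{O(q)}=t^{O(q)}$.
A residue class meets $F(v)$ if and only if one of its tests is positive. It
contains exactly one element of $F(v)$ if and only if, at each bit position,
exactly one of the two tests is positive. In that case the tests spell out the
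element. Let $Z\subseteq F(v)$ be the set of elements obtained in this way. We
return $Z$ if $|Z|\le t$ and every class that meets $F(v)$ also meets $Z$.
Otherwise we go on to the next stage.

A returned set is correct, because an element of $F(v)\setminus Z$ would lie, by
isolation, in a class that meets $F(v)$ but not $Z$. Moreover, if $|F(v)|\le t$,
each $d\in F(v)$ is isolated from $F(v)\setminus\{d\}$, so $Z=F(v)$ and we return
it. We therefore stop at a stage $t<2\max(|F(v)|,\tau)$. There are $O(\lg N)$
stages and $\lg t\cdot\lg(2+\lg N/\lg t)$ increases with $t$, so the time bound
follows.
\end{proof}

We now build $G$ on the standard grid. It takes $O(r)$ words and has $O(r\lg N)$
nodes. With $\tau=\lceil\lg^2N\rceil$, the table of Lemma~\ref{lem:report} also fits
in $O(r)$ words. A query finds the rectangles of the cuts of $P$ and their
$O(m\lg^2N)$ entry nodes, and reports the union of their sets $F(v)$. Each of those
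sets is contained in $\ell(P)$, and so has at most $\ndoc$ elements. Duplicates are
removed with a bitvector of $D$ bits, which is cleared afterwards. If $P$ does not
occur, all the rectangles are empty.

\begin{theorem}\label{thm:list}
Let a collection of total length $N$ be generated by a grammar of size $r$. There
is an index of $O(r)$ words that lists the $\ndoc$ documents containing a pattern
of length $m$ in time
\[
m\cdot t^{O(\lg(2+\lg N/\lg t))}\ \le\ m\cdot t^{O(\lg\lg N)},
\qquad\text{where }t=\ndoc+\lg N.
\]
If the pattern does not occur, the time is $O(m\lg N)$.
\end{theorem}

To get the form stated in the abstract, fix $\epsilon$ and take $\eta=c\epsilon^2$
for a small enough constant $c>0$. If $t\le N^\eta$, the factor that multiplies $m$
is $O(N^\epsilon)$. Otherwise $t=O(\ndoc)$ and the exponent is
$O(\lg(1/\epsilon))$. In terms of the Lempel--Ziv parse, the index takes
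$O((z+D)\lg N)$ words.

\section{Counting Documents}

A \emph{run} of a set of documents is a maximal interval contained in it. Let
$\rho\ge r$ be $D$ plus the total number of runs in the lists $\ell(A)$. In this
section we build an index of $\tilde O(\rho)$ words for any collection.
Section~\ref{sec:analysis} shows that $\rho$ is small under block edits.

\subsection{One cut per pattern}

Different cuts of $P$ lead to overlapping sets of documents, so their counts cannot
be added. We first enlarge the grid so that a single cut finds every document. For
each grid we keep two compacted tries, one on the strings $X^{rev}$ and one on the
strings $Y$. Distinct terminators give each point its own leaf in both. A cut
selects the points whose leaves descend from the \emph{loci} of $P_1^{rev}$ and
$P_2$, that is, from the highest nodes whose strings have them as prefixes.

\begin{lemma}\label{lem:cut}
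Give each nonterminal a weight of at least $1$, with total $W$, and let a point
$(X,Y,A)$ weigh the same as $A$. There are $O(\lg N)$ grids, of total weight
$O(W\lg^2N)$, with the following property. Using the grammar and $O(W\lg^2N)$
further words, in time $O(m+\lg N)$ we either determine that $\ell(P)=\emptyset$, or
find a grid and a cut with $\ell(P_1,P_2)=\ell(P)$, together with the two loci.
\end{lemma}

The proof is in Appendix~\ref{sec:app}. The lemma already improves listing. Take
unit weights and build the graph of Section~\ref{sec:graph} on these grids; it has
$O(r\lg^3N)$ nodes. Store $F(v)$ explicitly whenever $|F(v)|\le\lg N$, and use
Lemma~\ref{lem:report} with $\tau=\lceil\lg N\rceil$ for the other nodes. The leaf
ranges of the two loci give a single rectangle, so a query has only $O(\lg^2N)$
entry nodes.

\begin{theorem}\label{thm:list2}
Let a collection of total length $N$ be generated by a grammar of size $r$. There
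is an index of $O(r\lg^4N)$ words that lists the $\ndoc>0$ documents containing a
pattern of length $m$ in time $O(m+\lg^2N\cdot\ndoc^{O(\lg\lg N)})$.
\end{theorem}

\subsection{From rectangles to dominance}

For counting, we apply Lemma~\ref{lem:cut} with the number of runs of $\ell(A)$ as
the weight of $A$. We decompose the tries into heavy paths \cite{ST83}, so that any
root-to-leaf path meets $O(\lg N)$ of them.

Consider a point $(X,Y,A)$. Let $H$ be a heavy path met on the way to its leaf in
the first trie, and $H'$ one met in the second. Let $x$ and $y$ be the depths of the
last nodes visited on $H$ and on $H'$. For each run $I$ of $\ell(A)$, we add an
\emph{item} $(x,y,I)$ to the \emph{group} $(H,H')$. This creates $O(\rho\lg^4N)$
items in all. The nonempty groups are kept in a dictionary.

Suppose the loci of a query lie on $H$ and $H'$, at depths $x_0$ and $y_0$. A leaf
descends from the first locus exactly when its root-to-leaf path meets $H$ and
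stays on it down to depth at least $x_0$. The same holds in the second trie. Hence
\begin{equation}\label{eq:dom}
\ell(P)=\bigcup\,\{I : (x,y,I)\text{ is in group }(H,H'),\ x\ge x_0,\ y\ge y_0\}.
\end{equation}

\subsection{The size of a union as a sum}

The intervals in \eqref{eq:dom} overlap. We cancel the overlaps with points of
negative weight. The main fact is that few such points suffice for all the
documents at once.

\begin{lemma}\label{lem:corners}
For any $u$ items $(x_i,y_i,I_i)$, where the $I_i\subseteq[1,D]$ are intervals,
there are $O(u\lg(2u))$ points with integer weights in $[-D,D]$ such that, for every
$(x,y)$, the total weight of the points that dominate $(x,y)$ is
$\bigl|\bigcup\{I_i : x_i\ge x,\ y_i\ge y\}\bigr|$.
\end{lemma}

\begin{proof}
Number the items so that $x_1\le\cdots\le x_u$, and fix a document $d$. Item $i$ is
\emph{alive} if $d\in I_i$. It is \emph{exposed} if it is alive and $y_i>y_j$ for
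every alive $j>i$. Every alive item $i$ is dominated by an exposed one, namely the
last of the highest alive items $j\ge i$. Thus $d$ belongs to the union if and only
if some exposed item dominates $(x,y)$.

Along the sequence of exposed items, the first coordinate does not decrease and the
second decreases. Those that dominate $(x,y)$ are therefore contiguous in the
sequence. Their number, minus the number of consecutive pairs among them, is $1$ if
$d$ is in the union and $0$ if it is not. Two consecutive exposed items $i<j$ both
dominate $(x,y)$ exactly when $(x_i,y_j)$ does.

We now sum over $d$. For each item $i$ we create a point $(x_i,y_i)$, whose weight
is the number of documents at which $i$ is exposed. For each pair $i<j$ that is
consecutive among the exposed items at some document, we create a point
$(x_i,y_j)$, whose weight is minus the number of such documents. These points give
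the right sums. It remains to count the pairs.

Build a balanced binary tree with leaves $1,\ldots,u$. Let $i<j$ be consecutive
exposed items at $d$, and let $v$ be their lowest common ancestor. Consider the
smaller instance formed by the items below $v$. Both $i$ and $j$ are exposed in it.
They are also consecutive in it. Indeed, an item $l$ with $i<l<j$ that is exposed in
the smaller instance is higher than all the alive items in $[l+1,j]$. Since $j$ is
higher than all the later alive items, $l$ would be exposed in the whole instance, a
contradiction.

So in the smaller instance, $i$ is the last exposed item below the left child of
$v$, and $j$ is the first one below the right child. The pair is thus determined by
the set of alive items below $v$. If there are $u_v$ items below $v$, this set takes
at most $2u_v+1$ values as $d$ varies, since it changes only at endpoints of their
intervals. The sum of $2u_v+1$ over the tree is $O(u\lg(2u))$.
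\end{proof}

We apply the lemma to each group, and store the points for dominance sums
(Section~\ref{sec:wt}). This takes $O(\rho\lg^5N)$ words and, by \eqref{eq:dom},
gives $\ndoc$ in time $O(m+\lg^3N)$. For $m\le\lg^3N$ we instead store the answers
in a trie of all the substrings of up to that length. By Section~\ref{sec:grammar}
it has $O(r\lg^6N)$ nodes. The counting time is then $O(m)$ for every $m$.

\subsection{Other queries}

Suppose that each document has a fixed importance, and that a query also specifies
a range of documents.

\paragraph{Structure}
Build a balanced binary tree over $[1,D]$, and identify its nodes with their
intervals $J$. An item with interval $I$ \emph{spans} $J$ if $J\subseteq I$. It is
\emph{partial} at $J$ if it meets $J$ without spanning it. In the latter case $J$
contains an endpoint of $I$, so an item is partial at $O(\lg D)$ nodes. For each
group we store the following.
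\begin{enumerate}
\item Each item is assigned to the $O(\lg D)$ maximal nodes it spans. The items
assigned to a node are sorted by $x$ and stored with the suffix maxima of $y$. A
binary search then tells whether any of them dominates a given point.
\item For each node $J$, we intersect the intervals of its partial items with $J$,
and store the points given by Lemma~\ref{lem:corners} for dominance sums.
\item We store the same partial items for dominance maxima. Each carries the most
important document of its intersected interval.
\end{enumerate}
Only nonempty structures are kept, in a dictionary. We also store the most important
document of each $J$. The total space is $O(\rho\lg^6N)$ words.

Given the group and the point $(x_0,y_0)$ of a pattern, we process a node $J$ as
follows. We use the first structure at $J$ and at its ancestors to check whether a
dominating item spans $J$. If one does, then $\ell(P)\cap J=J$. If none does, only
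the partial items contribute to $\ell(P)\cap J$, and we query the other two
structures. Either way, in time $O(\lg^3N)$ we obtain the size of $\ell(P)\cap J$
and its most important document. A range of documents is a disjoint union of
$O(\lg D)$ nodes, so the same information for a range takes time $O(\lg^4N)$.

\paragraph{Listing}
We descend from the nodes that form the range, and stop at any $J$ where the count
is $0$ or $|J|$. A node where we do not stop contains an end of a run of the answer.
If the answer has $\nrun$ runs, we thus visit $O((\nrun+1)\lg D)$ nodes.

\paragraph{The most important documents}
We report the most important document of $\ell(P)$ in the range, and split the range
at it. The two parts go into a priority queue, keyed by their most important
documents in $\ell(P)$. We repeat with the best part in the queue. Reporting $k$
documents takes $O(k)$ range queries.

\paragraph{Occurrences}
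For this query we use the standard grid. We store each pair formed by a point
$(X,Y,A)$ and a run of $\ell(A)$ in a four-dimensional range tree, which takes
$O(\rho\lg^3N)$ words. For each of the cuts of Section~\ref{sec:grid}, we report the
pairs whose point is selected and whose run meets the range. (If $m=1$ we use a
separate such tree with the terminal rules only.) For each document $d$ in both the
run and the range, we climb from $A$ to $S_d$ in all possible ways, passing only
through nonterminals $A'$ with $d\in\ell(A')$. They are found with an interval tree,
at each nonterminal, on the runs of its parents. These trees take $O(\rho)$ words
overall. Every partial climb extends to $S_d$, and the completed climbs correspond
one to one with the occurrences in the range. Their positions are computed from the
stored lengths. Each occurrence therefore costs polylogarithmic time.

\begin{theorem}\label{thm:count}
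Let a collection of $D$ documents of total length $N$ have a balanced grammar, and
let $\rho$ be $D$ plus the number of runs in the lists of its nonterminals. There is
an index of $O(\rho\lg^6N)$ words that counts the documents containing a pattern of
length $m$ in time $O(m)$. Given also a range of documents, the index
\begin{enumerate}
\item counts those that contain the pattern in time $O(m+\lg^4N)$;
\item lists them, as $\nrun\le\ndoc$ runs, in time $O(m+(\nrun+1)\lg^4N)$;
\item finds the $k$ most important of them in time $O(m+k\lg^4N)$; and
\item locates the $\nocc$ occurrences inside the range in time $\tilde O(m+\nocc)$.
\end{enumerate}
\end{theorem}

\section{Analysis under Block Edits}\label{sec:analysis}

\subsection{Space}

We represent the working string by an AVL grammar, that is, one whose parse tree is
AVL-balanced \cite{Ryt03}. Such a grammar can be split at any position, and two can
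be concatenated, by adding $O(\lg N)$ rules and changing none. These are the usual
split and join operations of AVL trees, with path copying. Each edit amounts to a
constant number of them, plus a new terminal rule for an insertion. We never
identify two nonterminals, even when their rules are equal. The symbol $S_d$ is the
root at the time of snapshot $d$. The resulting grammar is balanced and has
$O(s\lg N)$ rules.

The parse tree after an edit contains only nonterminals that were in the tree just
before it, and nonterminals created by that edit. A nonterminal that leaves the tree
therefore never returns, and every nonempty list $\ell(A)$ is a single run. This
holds even though one deletion may end the runs of many nonterminals. Hence
$\rho=O(s\lg N+D)$.

\begin{theorem}\label{thm:edits}
Let a collection of $D$ documents of total length $N$ be produced by $s$ edits in
the block edit model. There is an index of $O((s\lg N+D)\lg^6N)$ words that answers
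all the queries of Theorem~\ref{thm:count} in the times stated there. In particular,
it counts the documents containing a pattern of length $m$ in time $O(m)$, and lists
them in time $O(m+(\ndoc+1)\lg^4N)$.
\end{theorem}

\subsection{Comparison with arbitrary grammars}\label{sec:limits}

Two reductions, in the style of those for rank queries \cite{BCPT15,DK26}, help to
explain the gap between Theorems~\ref{thm:list} and~\ref{thm:edits}.

First, the graph problem of Lemma~\ref{lem:report} cannot be avoided. Take any
acyclic graph with $n$ nodes, bounded degrees and paths of length $O(\lg n)$. Give
each node $v$ a symbol $a_v$, and a nonterminal that expands to $a_v$ followed by the
nonterminals of the in-neighbors of $v$. Let the documents be the expansions of the
sinks. Then $r=O(n)$ and $N=n^{O(1)}$, and $a_v$ occurs in a document exactly when
$v$ reaches the corresponding sink. Any improved dependence on $\ndoc$ for arbitrary
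grammars thus gives the same improvement for reporting reachable sinks in all these
graphs. Section~\ref{sec:graph} and Lemma~\ref{lem:cut} give a reduction in the
opposite direction, to graphs of depth $O(\lg N)$, with polylogarithmic overhead.

Second, take nonempty sets $Z_1,\ldots,Z_D$. For each element $e$, create a
nonterminal that expands to the list of the indices $i$ with $e\in Z_i$. Let $T_d$ be
the concatenation of those lists over $e\in Z_d$. The grammar has size linear in the
total size of the sets, and symbol $i$ occurs in $T_d$ exactly when
$Z_i\cap Z_d\neq\emptyset$. If Theorem~\ref{thm:count} held with $r$ in place of
$\rho$, queries on the range $[d,d]$ would solve set disjointness in near-linear
space and polylogarithmic time. This is conjectured to be impossible \cite{GKLP17}.

\section{Conclusions}

We have shown that document listing can be made sensitive to the size of its output
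within $O(r)$ words, on every collection generated by a grammar of size $r$. For
collections created by block edits, space close to the number of edits suffices to
count documents in optimal time, and to list, rank and filter them in nearly optimal
time. Lemmas~\ref{lem:hints} and~\ref{lem:corners} do not involve strings, and may
be of use in other problems about overlapping unions.

\paragraph{Future work}
The main question left open is whether listing on arbitrary grammars is possible in
$\tilde O(r)$ words with time polynomial in $m$, $\ndoc$ and $\lg N$. Our exponent
comes from the rounds of Lemma~\ref{lem:hints}, whose costs multiply. A version of
the lemma in which they add would suffice. We also do not know how to count
documents on arbitrary grammars, in time independent of $\ndoc$ and polylogarithmic
in $N$, within that space. Finally, our ranking uses fixed importances. Ranking by
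the frequency of the pattern remains open under block edits.

\appendix
\section{Proof of Lemma~\ref{lem:cut}}\label{sec:app}

Patterns with $m=1$ use the grid of the points $(\varepsilon,a,A)$, for the rules
$A\to a$, and the cut $(\varepsilon,P)$. Patterns with $m>N$ do not occur. For each
$g=1,2,4,\ldots$ with $2g\le N$, we build a grid for the lengths $2g\le m<4g$.

\paragraph{The grid}
A \emph{gram} is a substring of length $g$ of a document. It is \emph{periodic} if
its smallest period is at most $g/3$. We order the distinct grams as follows: first
the nonperiodic ones, in uniformly random order, and then the periodic ones, in any
order. For a substring $P$ of a document with $2g\le|P|<4g$, the \emph{canonical
cut} falls just before the leftmost occurrence in $P$ of its smallest gram.

For a rule $A\to BC$, let $U_A$ consist of the last $\min(4g,|\ex(B)|)$ symbols of
$\ex(B)$ followed by the first $\min(4g,|\ex(C)|)$ symbols of $\ex(C)$. For each
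distinct substring $P$ of $U_A$ with $2g\le|P|<4g$, we take its leftmost occurrence
in $U_A$ and mark the position where its canonical cut falls. Each marked position
splits $U_A$ as $XY$, and gives the point $(X,Y,A)$.

A pattern of such a length that crosses the rule of $A$ is a substring of $U_A$, so
its canonical cut selects a point with nonterminal $A$. By \eqref{eq:cross}, the
canonical cut satisfies $\ell(P_1,P_2)=\ell(P)$.

\paragraph{Number of points}
We show that the expected number of marked positions in $U_A$ is $O(1+\lg g)$. Grams
start at no more than $8g$ positions of $U_A$. Those of an occurrence of $P$ start at
$|P|-g+1\ge g+1$ consecutive positions.

Suppose first that $P$ contains a nonperiodic gram, so that its smallest gram is
nonperiodic. Divide the starting positions in $U_A$ into at most $24$ blocks of
length $\lfloor g/3\rfloor+1$, the last one possibly shorter. The nonperiodic grams
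of a block are distinct, because two equal grams at distance $e\le g/3$ have period
$e$. The positions of the occurrence of $P$ form an interval at least as long as a
block, so they meet any block in a prefix or a suffix of it. The marked position is
therefore a left-to-right or a right-to-left minimum among the nonperiodic grams of
its block. A random order of $j$ elements has $1+1/2+\cdots+1/j$ minima of each kind
in expectation. This case thus marks $O(1+\lg g)$ positions in expectation.

Suppose now that all the grams of $P$ are periodic, which implies $g\ge3$. Call a
maximal interval of positions of $U_A$ where periodic grams start a \emph{stretch}.
Two adjacent grams of a stretch, with smallest periods $e$ and $e'$, overlap in
$g-1\ge e+e'$ symbols. By the theorem of Fine and Wilf \cite{FW65}, the overlap has
period $\gcd(e,e')$. It contains a whole period of each gram, so both grams have
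period $\gcd(e,e')$, and hence $e=e'$. All the grams of a stretch therefore have the
same smallest period $e$, and the text they span has period $e$. Along the stretch
the grams repeat every $e$ positions, and any $e$ consecutive ones are distinct.

The grams of the leftmost occurrence of $P$ start in a stretch of at least $g+1$
positions, and there are at most $8$ such stretches. The occurrence starts within the
first $e$ positions of the stretch, since otherwise it could be shifted left by $e$.
Its first $e$ grams include all the distinct grams of the stretch. The marked
position is therefore the first or the second occurrence of the smallest gram of the
stretch. This case marks at most $16$ positions.

By linearity of expectation, some order gives a grid of weight $O(W\lg N)$. We fix
such an order for each $g$, for a total weight of $O(W\lg^2N)$. Since weights are at
least $1$, this also bounds the number of points.

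\paragraph{Queries}
For each $g$ we choose a Karp--Rabin fingerprint function \cite{KR87}, with values of
$O(\lg N)$ bits, that has no collisions among the grams. A dictionary stores the
fingerprint of each gram that is a prefix of the string $Y$ of some point, together
with its rank in the order.

Given $P$, we compute the fingerprints of its substrings of length $g$ and look them
up, in total time $O(m)$. We cut before the leftmost one of least rank among those
found. If $P$ occurs in the collection, no lookup gives a false match, and by
\eqref{eq:cross} its smallest gram is in the dictionary. We then obtain the canonical
cut. In particular, if no fingerprint is found, $P$ does not occur. If $P$ does not
occur but we do obtain a cut, that cut is also correct, because
$\ell(P_1,P_2)\subseteq\ell(P)=\emptyset$.

Finally, we descend the two tries with $P_1^{rev}$ and $P_2$, looking only at the
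branching symbols, which are kept in dictionaries. This takes time $O(m)$. We verify
each descent by extracting at most $m$ symbols of the string of one leaf below the
node reached, in time $O(m+\lg N)$. If a descent or a verification fails, the cut
selects no point and $\ell(P)=\emptyset$. Otherwise we have the two loci. The tries
and dictionaries take $O(1)$ words per point. \qed

\end{document}
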